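\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Hd}{\mathrm{Hdim}}
\newcommand{\uHd}{\overline{\mathrm{Hdim}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bd}{\partial_\rho G}
\newcommand{\gp}[2]{\langle #1,#2\rangle}

\title[Dimension of harmonic measure without moment conditions]{The dimension of harmonic measure on Floyd boundaries without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

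\begin{document}

\begin{abstract}
We determine the dimension of the harmonic measure on the Floyd boundary of a finitely generated group, for every exponential parameter for which this boundary is non-trivial and for every non-elementary random walk. We assume neither a moment condition nor relative hyperbolicity. If the step distribution has finite entropy, the harmonic measure is exact dimensional and its dimension is given by the entropy over the drift.

If the first moment is infinite, the lower and upper local dimensions are almost everywhere constant, and they are the critical exponents of two explicit series. They can be any two numbers $\alpha\le\beta$ between zero and the dimension of the boundary, so exact dimensionality fails in general. The same results hold for the shortcut metric on the Bowditch boundary and for the visual metric on the space of ends.
\end{abstract}

\maketitle

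\section{Introduction}
A random walk on a group with hyperbolic features converges to a boundary, and the law $\nu$ of its limit is called the harmonic measure. When the boundary carries a natural metric, the dimension of $\nu$ tells how much of the boundary the walk sees. For a metric in which the scale $\lambda^n$ corresponds to the distance $n$ from the identity, the expected answer is
\begin{equation}\label{formula}
\Hd(\nu)=\frac{-1}{\log\lambda}\,\frac hl,
\end{equation}
with $h$ the asymptotic entropy and $l$ the drift.

For free groups, \eqref{formula} is due to Kaimanovich \cite{Kai98} and Ledrappier \cite{Led}. Following work of Le Prince \cite{LP} and of Blach\`ere, Ha\"issinsky and Mathieu \cite{BHM}, Tanaka \cite{Tan} proved it for large classes of actions on hyperbolic spaces. Dussaule and Yang \cite[Theorems 1.1 and 1.3]{DY} proved it for the Floyd and Bowditch boundaries of a relatively hyperbolic group, with $\lambda$ close enough to $1$, and for the space of ends of an infinitely-ended group.

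All these results require a finite first moment. Without it the drift is infinite, the entropy may be infinite too, and \eqref{formula} then suggests no answer. In this paper we compute the dimension for all step distributions, on all non-trivial exponential Floyd boundaries. To our knowledge, the answer for infinite first moment is new even for free groups.

\subsection{Hausdorff dimension for finite entropy}
Throughout, $G$ is an infinite group with a finite symmetric generating set $\mathcal S$, word metric $d$ and word length $|g|=d(1,g)$. Its growth rate is $v=\lim\frac1n\log\sharp\{g:|g|=n\}$. We fix $\lambda\in(0,1)$.

We work with a class of metrics $\rho$ on $G$ that we call \emph{$\lambda$-conformal} (Definition~\ref{defconf}). The completion of $(G,\rho)$ is a compact space $G\cup\bd$ on which $G$ acts. For every $\lambda$, the class contains the following metrics (Proposition~\ref{examples}).
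\begin{itemize}
\item The Floyd metric $\delta_\lambda$, for which $\bd$ is the Floyd boundary.
\item The shortcut metric $\bar\delta_\lambda$ of any invariant equivalence relation on the Floyd boundary. This includes the shortcut metric on the Bowditch boundary of a relatively hyperbolic group.
\item The visual metric $\rho_\lambda$, for which $\bd$ is the space of ends.
\end{itemize}

A probability measure $\mu$ on $G$ is \emph{non-elementary} if the subgroup generated by its support has no finite orbit in $\bd$. It is \emph{admissible} if its support generates $G$ as a semigroup. If $\bd$ has at least three points, every admissible measure is non-elementary. For non-elementary $\mu$, the random walk $\omega_n=g_1\cdots g_n$ with independent increments of law $\mu$ converges almost surely to a point $\omega_\infty\in\bd$, and $\nu$ denotes the law of $\omega_\infty$. Set
$$L(\mu)=\sum_g\mu(g)|g|,\qquad H(\mu)=-\sum_g\mu(g)\log\mu(g),$$
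and let $l=\lim L(\mu^{*n})/n$ and $h=\lim H(\mu^{*n})/n$. Finiteness of $L(\mu)$ implies that of $H(\mu)$, and $l=\infty$ if $L(\mu)=\infty$.

The \emph{lower} and \emph{upper local dimensions} of $\nu$ at $\xi$ are the $\liminf$ and the $\limsup$ of $\log\nu(B_\rho(\xi,r))/\log r$ as $r\to0$. Their essential suprema are written $\Hd_\rho(\nu)$ and $\uHd_\rho(\nu)$. The first is the Hausdorff dimension of $\nu$, see \cite[Section 2.3]{DY}. If both local dimensions are almost everywhere equal to one constant, $\nu$ is \emph{exact dimensional}.

\begin{theorem}\label{thmA}
Let $\rho$ be a $\lambda$-conformal metric on $G$ and let $\mu$ be non-elementary with $H(\mu)<\infty$. Then $\nu$ is exact dimensional and
$$\Hd_\rho(\nu)=\frac{-1}{\log\lambda}\,\frac hl,$$
where $h/l=0$ if $l=\infty$.
\end{theorem}

\begin{cor}\label{corFloyd}
Formula \eqref{formula} and exact dimensionality hold on the Floyd boundary of every finitely generated group, for every $\lambda\in(0,1)$ such that this boundary has at least three points, and for every admissible measure of finite entropy.
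\end{cor}

The condition on $\lambda$ cannot be dropped, even for hyperbolic groups; see Remark~\ref{remlambda}.

\subsection{Hausdorff dimension for infinite first moment}
For $t>0$, define
$$m(t)=\sum_g\mu(g)\min\{|g|,t\},\qquad \varphi(t)=\frac t{m(t)},$$
and put $\varphi(0)=0$. We regard $\mu$ itself as a measure on the metric space $(G,\rho)$, and all $\rho$-balls are open. For $s>0$ and $g\in\supp\mu$, let
\begin{align*}
\tau_s^-(g)&=\max\big\{t\in\{1,\dots,|g|\}:\ \mu(B_\rho(g,\lambda^t))\ge\lambda^{st}\big\},\\
\tau_s^+(g)&=\max\big\{t\in\{1,\dots,|g|\}:\ \mu(B_\rho(g,\lambda^t))\le\lambda^{st}\big\},
\end{align*}
with $\max\emptyset=0$. These are the last scales at which $\mu$ looks at most, respectively at least, $s$-dimensional near $g$. Consider the series
$$\Phi^\pm(s)=\sum_{g\in\supp\mu}\mu(g)\,\varphi\big(\tau_s^\pm(g)\big).$$
Our main result covers all the measures left out by Theorem~\ref{thmA}.

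\begin{theorem}\label{thmB}
Let $\rho$ be a $\lambda$-conformal metric on $G$ and let $\mu$ be non-elementary with $L(\mu)=\infty$. Then the lower and upper local dimensions of $\nu$ are almost everywhere constant, and
$$\Hd_\rho(\nu)=\sup\{s>0:\Phi^-(s)<\infty\},\qquad
\uHd_\rho(\nu)=\inf\{s>0:\Phi^+(s)<\infty\},$$
where $\sup\emptyset=0$.
\end{theorem}

Unlike \eqref{formula}, these formulas involve no convolution power of $\mu$. In particular, only the tail of $\mu$ matters.

\begin{cor}\label{cortail}
Let $\mu,\mu'$ be non-elementary with infinite first moment. If $C^{-1}\mu\le\mu'\le C\mu$ outside a finite set, for some $C$, then their harmonic measures have the same $\Hd_\rho$ and the same $\uHd_\rho$.
\end{cor}

\subsection{Failure of exact dimensionality}
Every probability measure on $\bd$ satisfies $0\le\Hd_\rho\le\uHd_\rho\le-v/\log\lambda$ (Lemma~\ref{trivialbound}). Our last theorem shows that harmonic measures obey no other constraint.

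\begin{theorem}\label{thmC}
Let $\rho$ be a $\lambda$-conformal metric on $G$ such that $\bd$ has at least three points. Let $0\le\alpha\le\beta\le-v/\log\lambda$, and let $\psi:[0,\infty)\to[0,\infty)$ be non-decreasing with $\psi(t)=o(t)$ at infinity. There is a symmetric admissible probability measure $\mu$ such that
$$\Hd_\rho(\nu)=\alpha,\qquad\uHd_\rho(\nu)=\beta,\qquad
\sum_{g\in\supp\mu}\mu(g)\big(\psi(|g|)+\psi(-\log\mu(g))\big)<\infty.$$
\end{theorem}

Thus finite entropy in Theorem~\ref{thmA} cannot be weakened to any sublinear moment of $-\log\mu(g)$ or of $|g|$. A related phenomenon was found by P\'erez \cite{Per}: certain Gibbs measures of infinite entropy for the Gauss map have Hausdorff dimension $0$ and packing dimension $1/2$. Taking $\alpha=\beta=-v/\log\lambda$ recovers the fact that $\bd$ has Hausdorff dimension $-v/\log\lambda$. For Floyd, Bowditch and end boundaries this is proved in \cite{PY}, \cite{MY} and \cite{DY}.

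\subsection*{Overview and organisation of the paper}
Section~\ref{secprelim} introduces conformal metrics and collects basic facts on harmonic measures. A distortion inequality for translations replaces the transition points and bottlenecks of \cite{DY}.

Section~\ref{secdev} proves a deviation inequality which holds for every step distribution. It rests on the observation that a large deviation requires a long jump both in the past and in the future. This is the moment doubling that appears in the work of Choi \cite{Choi}, who builds on Gou\"ezel's pivoting technique \cite{Gou}, and in the work of P\'eneau \cite{Pen} on matrix products. We give a direct proof without pivots. We deduce that when $L(\mu)=\infty$, the total cancellation is almost surely negligible compared with the sum of the lengths of the steps.

Section~\ref{secfinite} treats finite first moment. As in \cite{Kai00}, \cite{Tan} and \cite{DY}, the lower bound comes from counting the possible positions of the walk near a geodesic ray.

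Section~\ref{secinfinite} proves Theorem~\ref{thmB} and completes the proof of Theorem~\ref{thmA}. When $L(\mu)=\infty$, a small ball around $\omega_\infty$ determines an entire initial piece of the trajectory up to subexponentially many choices. This is in the spirit of the pin-down argument of Chawla, Forghani, Frisch and Tiozzo \cite{CFFT}. The jump which straddles the scale of the ball is only partly determined, and it can be much longer than all the previous jumps together. Once its contribution is identified, the theorem follows from the results of Kesten \cite{Kes} and Erickson \cite{Eri} on real random walks with undefined mean.

Section~\ref{secexamples} proves Theorem~\ref{thmC}, using large free semigroups as in \cite[Section 5]{DY}.

\section{Preliminaries}\label{secprelim}
\subsection{The Floyd distance and conformal metrics}
The \emph{Floyd metric} $\delta_\lambda$ \cite{Flo} is the path metric on $G$ obtained by giving the length $\lambda^{d(1,e)}$ to each edge $e$ of the Cayley graph. The points added by completion form the Floyd boundary.

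Let $\sim$ be a $G$-invariant equivalence relation on the Floyd boundary, extended by equality on $G$. The \emph{shortcut metric} is
$$\bar\delta_\lambda(x,y)=\inf\sum_{i=1}^k\delta_\lambda(x_i,y_i),$$
where the infimum is over finite chains in the Floyd completion with $x_1=x$, $y_i\sim x_{i+1}$ and $y_k=y$. The trivial relation gives back $\delta_\lambda$. If $G$ is relatively hyperbolic, there is $\lambda_0<1$ such that for $\lambda\ge\lambda_0$ the Floyd boundary maps onto the Bowditch boundary. The fibres of this map define the usual shortcut metric on the Bowditch compactification \cite{Ger}, \cite{GP}.

For $x\ne y$ in $G$, the \emph{visual metric} is $\rho_\lambda(x,y)=\lambda^n$, where $n$ is the maximum of $d(1,\gamma)$ over all paths $\gamma$ from $x$ to $y$. It is an ultrametric, and its completion is the end compactification, see \cite[Section 4.2]{DY}.

Given a metric $\rho$ on $G$, we write
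$$\gp xy=\max\{0,\log_\lambda\rho(x,y)\}\in[0,\infty].$$
This quantity plays the role of a Gromov product.

\begin{definition}\label{defconf}
A metric $\rho$ on $G$ is \emph{$\lambda$-conformal} if there is $K\ge1$ such that for all $g,x,y\in G$:
\begin{itemize}
\item[(C1)] $\rho(x,y)\le\delta_\lambda(x,y)$, and $\rho(1,x)\ge1$ if $x\ne1$;
\item[(C2)] $\gp{gx}{gy}\le\gp xy+|g|$;
\item[(C3)] $\gp{gx}{gy}\ge\gp xy+|g|-K\big(1+\gp{g^{-1}}x+\gp{g^{-1}}y\big)$ if $x,y\ne g^{-1}$.
\end{itemize}
\end{definition}

The first assertion below is a quantitative form of Karlsson's visibility lemma \cite{Kar1}.

\begin{lem}\label{visibility}
There is $K_0=K_0(\lambda)\ge\log_\lambda(1/2)$ with the following properties, for every metric $\rho\le\delta_\lambda$ on $G$ and all $g,x,y\in G$.
\begin{enumerate}
\item Every geodesic from $x$ to $y$ passes within $K_0(1+\gp xy)$ of $1$.
\item $|gx|\ge|g|+|x|-K_0(1+\gp{g^{-1}}x)$.
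\item $\gp{gx}g\ge|g|-K_0(1+\gp{g^{-1}}x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be a vertex of the geodesic closest to $1$ and let $R=|p|$. An edge of the geodesic at distance $j$ from $p$ is at distance at least $\max\{R,j-R\}$ from $1$. Hence
$$\rho(x,y)\le2\Big(2R+\frac1{1-\lambda}\Big)\lambda^R\le C\lambda^{R/2},$$
which gives (1).

Apply (1) to $g^{-1}$ and $x$ and translate by $g$. We find a vertex $p$ on a geodesic from $1$ to $gx$ with $R:=d(g,p)\le C(1+\gp{g^{-1}}x)$. Then $|gx|\ge|g|+|x|-2R$, which gives (2). Going from $g$ to $p$ and then along the geodesic to $gx$ shows that $\rho(g,gx)\le(R+\frac1{1-\lambda})\lambda^{|g|-R}\le C\lambda^{|g|-2R}$, which gives (3).
\end{proof}

\begin{prop}\label{examples}
For every $\lambda\in(0,1)$, the metrics $\delta_\lambda$, $\bar\delta_\lambda$ and $\rho_\lambda$ are $\lambda$-conformal.
\end{prop}

\begin{proof}
Let $\rho$ be one of them. Condition (C1) is immediate from the definitions. Translation by $g$ changes distances to $1$ by at most $|g|$ and preserves $\sim$. Thus $\rho(gx,gy)\ge\lambda^{|g|}\rho(x,y)$, which gives (C2). Together with (C1), this also shows that $\bar\delta_\lambda$ separates the points of $G$.

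For (C3), let $x\ne y$ and $D=\max\{\gp{g^{-1}}x,\gp{g^{-1}}y\}$. Suppose first that $\rho(x,y)\ge\lambda^D/2$, so that $\gp xy\le D+K_0$. Lemma~\ref{visibility}(3) and the triangle inequality give $\gp{gx}{gy}\ge|g|-K_0(2+D)$, and (C3) follows.

Suppose now that $y$ lies in $V=\{z\in G:\rho(x,z)<\lambda^D/2\}$. Every $z\in V$ satisfies $\rho(g^{-1},z)>\lambda^D/2$. By Lemma~\ref{visibility}(2),
$$|gz|\ge|z|+a\quad\text{for all }z\in V,\qquad\text{where }a=|g|-K_0(1+D+K_0).$$
So if a path $\gamma$ has its vertices in $V$, then $d(1,g\gamma)\ge d(1,\gamma)+a$, and the Floyd length of $g\gamma$ is at most $\lambda^a$ times that of $\gamma$.

For $\rho=\rho_\lambda$, a path realising $\rho(x,y)$ lies in $V$, because its vertices $z$ satisfy $\rho(x,z)\le\rho(x,y)$. For $\rho=\bar\delta_\lambda$, consider any chain from $x$ to $y$ of total length less than $\lambda^D/2$. For each $i$, choose edge paths whose endpoints tend to $x_i$ and $y_i$ and whose Floyd lengths tend to $\delta_\lambda(x_i,y_i)$. These paths eventually lie in $V$, so $\delta_\lambda(gx_i,gy_i)\le\lambda^a\delta_\lambda(x_i,y_i)$. In all cases we obtain $\rho(gx,gy)\le\lambda^a\rho(x,y)$. Since $\rho(x,y)<1$, this proves (C3).
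\end{proof}

From now on $\rho$ is a fixed $\lambda$-conformal metric, $X$ is the completion of $(G,\rho)$, and $\bd=X\setminus G$. Following a geodesic from $1$ and using (C1), we see that for every integer $R\ge 0$,
\begin{equation}\label{net}
\text{each point of $X$ is within $\rho$-distance $\lambda^R/(1-\lambda)$ of }\{g:|g|\le R\}.
\end{equation}
Thus $X$ is compact. By (C2), translations extend to homeomorphisms of $X$. Conditions (C2) and (C3) extend to $x,y\in X$ by continuity. We assume that $K\ge K_0$. For $g\in G$ and $x,y,z\in X$ we then have
\begin{align}
&\gp xz\ge\min\{\gp xy,\gp yz\}-K,\label{ultra}\\
&\gp xy\le D\ \text{ and }\ \gp yz>D+K\quad\Longrightarrow\quad\gp xz\le D+K,\label{transfer}\\
&\gp gx\le|g|\quad\text{if }x\ne g,\label{isolated}\\
&\gp{gx}g\ge|g|-K(1+\gp{g^{-1}}x).\label{contract}
\end{align}
Indeed, \eqref{ultra} is the triangle inequality and implies \eqref{transfer}. Inequality \eqref{isolated} follows from (C1) and (C2), and \eqref{contract} from Lemma~\ref{visibility}(3). By \eqref{isolated}, the points of $G$ are isolated and $\bd$ is compact. We use the notation
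$$U(x,t)=\{y\in X:\gp xy>t\}.$$
This is the ball $B_\rho(x,\lambda^t)$ if $t\ge0$, and it is $X$ if $t<0$. By \eqref{isolated}, $U(g,|g|)=\{g\}$, and
\begin{equation}\label{long}
t\le|g|\ \text{ and }\ g'\in U(g,t)\cap G\quad\Longrightarrow\quad|g'|\ge t.
\end{equation}

For $x\in G$, let $\gamma_x$ be a geodesic from $1$ to $x$. For $x\in\bd$, let $\gamma_x$ be a geodesic ray which is a pointwise limit of geodesics from $1$ to points $x_k\to x$. Put $K_1=K(K+2)$.

\begin{lem}\label{nearray}
Let $g\in G$, $x,y\in X$ and $0\le D<\infty$. If $\gp{g^{-1}}{g^{-1}y}\le D$ and $\gp xy\ge|g|+K_1(1+D)$, then $d(g,\gamma_x)\le K_1(1+D)$.
\end{lem}

\begin{proof}
By (C2), $\gp{g^{-1}x}{g^{-1}y}>D+K$. Hence $\gp{g^{-1}}{g^{-1}x}\le D+K$ by \eqref{transfer}. By Lemma~\ref{visibility}(1), a geodesic from $1$ to $z\in G$ passes within $K(1+\gp{g^{-1}}{g^{-1}z})$ of $g$. Take $z=x$, or take $z=x_k$ and pass to the limit.
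\end{proof}

\begin{remark}\label{remlambda}
Let $G$ be the fundamental group of a closed hyperbolic surface. It is quasi-isometric to the hyperbolic plane, so any two elements of length $R$ are joined by a path of length at most $Ce^{CR}$ which stays at distance at least $R/C-C$ from $1$. For small $\lambda$ the Floyd boundary is therefore a point, while $h/l>0$ for the simple random walk. Some restriction on $\lambda$ is thus needed in Corollary~\ref{corFloyd}. It is also needed in the second formula of \cite[Theorem 3.1]{DY}, whose lower bound is obtained through the Bowditch boundary, hence for $\lambda\ge\lambda_0$.
\end{remark}

\subsection{Harmonic measures}
By \eqref{contract}, if $f_k\in G$ satisfy $f_k\to a\in\bd$ and $f_k^{-1}\to b$, then $f_kx\to a$ locally uniformly in $x\ne b$. So $G$ acts as a convergence group with limit set $\bd$. If the limit set of a convergence group has at least three points, then it is infinite and is contained in every non-empty closed invariant set \cite{Tuk}, \cite{Bow}. Consequently, if $\bd$ has at least three points, then $G$ has no finite orbit and admissible measures are non-elementary. Also, the subgroup generated by the support of an elementary measure has at most two limit points, so nothing is lost by excluding such measures.

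In the rest of this section and in Sections~\ref{secdev}--\ref{secinfinite}, $\mu$ is non-elementary. The next lemma is standard, see \cite{Kai00} and \cite{Kar2}. We recall the argument.

\begin{lem}\label{convergence}
Almost surely $\omega_n$ converges to a point $\omega_\infty\in\bd$. Its law $\nu$ has no atom and satisfies $\nu=\sum_g\mu(g)\,g\nu$.
\end{lem}

\begin{proof}
By compactness there is a $\mu$-stationary probability measure $\nu$ on $\bd$. It has no atom, since its atoms of maximal mass would form a finite set invariant under $\supp\mu$. Hence if $f_k\to a\in\bd$, then $f_k\nu$ converges to the Dirac mass at $a$.

By the martingale theorem, $\omega_n\nu$ converges almost surely, and the limit has expectation $\nu$. The semigroup generated by $\supp\mu$ is infinite, and each of its elements almost surely occurs as a product of consecutive increments. So $(\omega_n)$ is unbounded, and $\lim\omega_n\nu$ is the Dirac mass at some $a\in\bd$. No $g\in G$ is an accumulation point of $(\omega_n)$, because $g\nu$ has no atom. Any accumulation point in $\bd$ must equal $a$. Thus $\omega_n\to a$, and $a$ has law $\nu$.
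\end{proof}

\begin{lem}\label{push}
There is $C_0>0$ such that for all $g\in G$, $x\in\bd$ and $t\in\mathbb R$:
\begin{enumerate}
\item $g\nu\big(U(g,|g|-C_0)\big)\ge\frac12$;
\item $g\nu\big(U(gx,\,t+|g|-C_0(1+\gp{g^{-1}}x))\big)\ge\frac12\,\nu(U(x,t))$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X$ is compact and $\nu$ has no atom, there is $b>0$ such that $\nu(U(z,b))\le1/2$ for all $z\in X$. Applying \eqref{contract} to the points outside $U(g^{-1},b)$ gives (1).

For (2), let $D=\gp{g^{-1}}x$. If $t\ge D+K$, every $y\in U(x,t)$ satisfies $\gp{g^{-1}}y\le D+K$ by \eqref{transfer}. Then (C3) gives $\gp{gx}{gy}>t+|g|-K(1+2D+K)$. If $t<D+K$, we use instead the points $y\notin U(g^{-1},b)$, which have measure at least $1/2$. For them, (C3) gives
$$\gp{gx}{gy}\ge|g|-K(1+D+b)>t+|g|-D-K(2+D+b).\qedhere$$
\end{proof}

\subsection{Local dimensions of measures}
The local dimensions of a measure $\kappa$ at $\xi$ are the $\liminf$ and $\limsup$ of $t^{-1}\log_\lambda\kappa(U(\xi,t))$ as $t\to\infty$. By monotonicity, they can be computed along any arithmetic progression of values of $t$.

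\begin{lem}\label{trivialbound}
Every probability measure $\kappa$ on $\bd$ satisfies $\uHd_\rho(\kappa)\le-v/\log\lambda$.
\end{lem}

\begin{proof}
By \eqref{net}, $X$ can be partitioned into at most $e^{(v+o(1))R}$ Borel sets of diameter $O(\lambda^R)$. The total measure of the pieces of measure less than $e^{-(v+\epsilon)R}$ is summable in $R$. Apply the Borel--Cantelli lemma.
\end{proof}

All our upper bounds for the measure of balls will come from the following lemma. It requires no doubling property of $\bd$.

\begin{lem}\label{counting}
For integers $r\ge1$, let $\Omega_r$ be events, $P_r$ positive random variables and $a_r$ real numbers, and let $\theta>0$. Assume that almost surely $\Omega_r$ holds for all large $r$, and that for all large $r$,
$$\sup_{x\in\bd}\EE\big[P_r^{-1};\ \Omega_r\cap\{\gp x{\omega_\infty}>a_r\}\big]\le e^{\theta r}.$$
Then almost surely $\nu(U(\omega_\infty,a_r))\le e^{2\theta r}P_r$ for all large $r$.
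\end{lem}

\begin{proof}
Integrating in $x$ with respect to $\nu$ gives $\EE[P_r^{-1}\nu(U(\omega_\infty,a_r));\Omega_r]\le e^{\theta r}$. Markov's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

\section{A deviation inequality without moments}\label{secdev}
Let $(g_n)_{n\in\mathbb Z}$ be independent with law $\mu$. Define $\omega_n$ for all $n\in\mathbb Z$ by $\omega_0=1$ and $\omega_n=\omega_{n-1}g_n$. Then $(\omega_{-n})_{n\ge0}$ is the walk driven by the reflected measure $g\mapsto\mu(g^{-1})$, which is also non-elementary. Let $\omega_{-\infty}$ be its limit. We choose $C_0$ so that Lemma~\ref{push} holds for both walks. Put
$$S_n=\sum_{i=1}^n|g_i|,\qquad\xi_n=\omega_n^{-1}\omega_\infty,\qquad Z_n=\sup_{j\le n}\gp{\omega_n^{-1}\omega_j}{\xi_n}.$$
The sequence $(Z_n)$ is stationary and ergodic. For $n\ge1$,
\begin{equation}\label{Zdominates}
\gp{\omega_n^{-1}}{\xi_n}\le Z_n\qquad\text{and}\qquad\gp{g_n^{-1}}{\xi_n}\le Z_n.
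\end{equation}

On $(0,\infty)$, the function $m$ is continuous, positive and non-decreasing, with limit $L(\mu)$. Since $1/\varphi(t)=\EE\min\{|g_1|/t,1\}$, the function $\varphi$ is continuous, non-decreasing and at least $1$ there, and tends to infinity. Moreover $\varphi(Mt)\le M\varphi(t)$ for $M\ge1$. The aim of this section is the following estimate and its corollary below.

\begin{prop}\label{deviation}
There is $C$ such that $\PP(Z_0>t)\le C\varphi(t)^{-3/2}$ for all $t>0$. In particular, $\EE\varphi(Z_0)<\infty$.
\end{prop}

\subsection{Times at which the past and the future separate}
Let $W_n=\gp{\omega_n^{-1}\omega_{-\infty}}{\xi_n}$. This sequence is also stationary.

\begin{lem}\label{goodtimes}
There is $C$ such that $\PP(W_n>C\text{ for all }0\le n\le k)\le Ce^{-k/C}$ for all $k\ge0$.
\end{lem}

\begin{proof}
The laws of $\omega_{\pm\infty}$ have no atom. So there is $\epsilon\in(0,1)$ such that both give mass at most $1/10$ to every ball of radius $3\epsilon$. By \eqref{contract}, there is $R$ such that
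$$|g|\ge R\ \text{ and }\ \rho(g^{-1},y)\ge2\epsilon\quad\Longrightarrow\quad\rho(gy,g)\le\epsilon.$$
Since $\omega_{\pm p}\to\omega_{\pm\infty}$ and $\omega_p^{-1}$ has the law of $\omega_{-p}$, we can fix $p\ge1$ so that for every $x\in X$, each of the three events
$$\rho(\omega_p,x)<2\epsilon,\qquad\rho(\omega_p^{-1},x)<2\epsilon,\qquad|\omega_p|<R$$
has probability at most $1/5$.

Put $b_i=\omega_{ip}^{-1}\omega_{(i+1)p}$, $x_i=\omega_{ip}^{-1}\omega_{-\infty}$ and $y_i=\xi_{ip}$. The $b_i$ are independent copies of $\omega_p$, and $y_i=b_iy_{i+1}$. Consider the events
$$E_i=\{\rho(b_i,x_i)<2\epsilon\},\qquad E_i'=\{\rho(b_i^{-1},y_{i+1})<2\epsilon\},\qquad E_i''=\{|b_i|<R\}.$$
If none of the three occurs, then $\rho(y_i,b_i)\le\epsilon$. Hence $\rho(x_i,y_i)\ge\epsilon$, that is, $W_{ip}\le\log_\lambda\epsilon$.

The point $x_i$ and the events $E_j$, $j<i$, are determined by $(b_j)_{j<i}$. Given these variables, $E_i$ has probability at most $1/5$. So the number $N$ of indices $0\le i<k$ for which $E_i$ occurs satisfies $\EE2^N\le(6/5)^k$, and
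$$\PP(N\ge k/3)\le\big(\tfrac65\cdot2^{-1/3}\big)^k.$$
The same bound holds for the events $E_i'$, by conditioning on $(b_j)_{j>i}$, and for the independent events $E_i''$. If $W_{ip}>\log_\lambda\epsilon$ for all $0\le i<k$, then one of the three families has at least $k/3$ occurrences. Since $\frac65\cdot2^{-1/3}<1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{deviation}]
By (C2), $W_0\le W_n+|\omega_n|$ for every $n\in\mathbb Z$. Let $C$ be given by Lemma~\ref{goodtimes}. By stationarity, outside an event of probability at most $2Ce^{-k/C}$, each of the intervals $[0,k]$ and $[-k,0]$ contains a time $n$ with $W_n\le C$. If in addition $W_0>t+C$, then both sums $\sum_{i=1}^k|g_i|$ and $\sum_{i=1-k}^0|g_i|$ exceed $t$. These sums are independent, and
$$\PP(S_k>t)\le\frac{\EE\min\{S_k,t\}}t\le\frac k{\varphi(t)}.$$
Taking $k=\lceil\varphi(t)^{1/4}\rceil$, we get
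$$\PP(W_0>t+C)\le2Ce^{-k/C}+\frac{k^2}{\varphi(t)^2}\le C'\varphi(t)^{-3/2}.$$

We now compare $Z_0$ with $W_0$. Condition on $\omega_\infty$, which is independent of the reflected walk. If $Z_0>t$, stop the reflected walk at the first $j\ge0$ with $\gp{\omega_{-j}}{\omega_\infty}>t$. By \eqref{isolated}, $|\omega_{-j}|>t$. By the strong Markov property and Lemma~\ref{push}(1), we have $\gp{\omega_{-\infty}}{\omega_{-j}}>t-C_0$ with conditional probability at least $1/2$. So \eqref{ultra} gives
$$\PP(Z_0>t)\le2\,\PP(W_0>t-C_0-K).$$
As $\varphi(t)\le2\varphi(t/2)$, the required bound follows for large $t$, and for all $t>0$ after enlarging the constant. Since $\varphi$ is continuous and non-decreasing, we get $\PP(\varphi(Z_0)>u)=O(u^{-3/2})$, so $\varphi(Z_0)$ is integrable.
\end{proof}

\subsection{Almost sure estimates}
\begin{cor}\label{negligible}
The following hold almost surely.
\begin{enumerate}
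\item If $L(\mu)<\infty$, then $Z_n=o(n)$.
\item If $L(\mu)=\infty$, then $\sum_{i=1}^{n+1}(1+Z_i)=o(S_n)$ and $|\omega_n|=S_n-o(S_n)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $L(\mu)<\infty$, then $Z_0\le L(\mu)\varphi(Z_0)$ is integrable, which gives (1).

Assume that $L(\mu)=\infty$. For large $n$, choose $t_n$ with $\varphi(t_n)=n^{3/4}$. This sequence increases to infinity, and $m(t_n)\to\infty$. We have $\PP(Z_{n+1}>t_n)\le Cn^{-9/8}$, so almost surely $\max_{1\le i\le n+1}Z_i\le t_n$ for large $n$.

The variables $\min\{|g_i|/t_n,1\}$, $1\le i\le n$, are independent with values in $[0,1]$, and their sum has mean $n^{1/4}$. By Chernoff's bound, this sum is less than half its mean with probability at most $\exp(-n^{1/4}/8)$. So almost surely $S_n\ge\frac12n\,m(t_n)$ for large $n$.

If $0<Z_i\le t_n$, then $Z_i=\varphi(Z_i)m(Z_i)\le\varphi(Z_i)m(t_n)$. Thus, for every $M>0$ and large $n$,
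$$\frac1{S_n}\sum_{i=1}^{n+1}(1+Z_i)\le\frac{2(1+M)(n+1)}{n\,m(t_n)}+\frac2n\sum_{i=1}^{n+1}\varphi(Z_i)\mathbf 1_{Z_i>M}.$$
By the ergodic theorem, the right-hand side tends to $2\EE[\varphi(Z_0);Z_0>M]$. Letting $M\to\infty$ proves the first part of (2).

Finally, let $k>n$. Apply Lemma~\ref{visibility}(2) with $g=g_i$ and $x=\omega_i^{-1}\omega_k$, and sum over $1\le i\le n$. This gives
$$|\omega_n|\ge|\omega_k|-|\omega_n^{-1}\omega_k|\ge S_n-K\sum_{i=1}^n\big(1+\gp{g_i^{-1}}{\omega_i^{-1}\omega_k}\big).$$
Letting $k\to\infty$ and using \eqref{Zdominates}, we obtain $S_n\ge|\omega_n|\ge S_n-K\sum_{i=1}^n(1+Z_i)$.
\end{proof}

\section{Harmonic measures for finite first moment}\label{secfinite}
In this section we prove the first case of Theorem~\ref{thmA}.

\begin{theorem}\label{finitecase}
If $L(\mu)<\infty$, then $l>0$ and $\nu$ is exact dimensional of dimension $\frac{-1}{\log\lambda}\frac hl$.
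\end{theorem}

We use the following classical facts \cite{Der}, \cite{KV}. If $L(\mu)<\infty$, then almost surely $|\omega_n|/n\to l$ and $-\frac1n\log\mu^{*n}(\omega_n)\to h$. Moreover $h\le lv$, and $h=0$ only if the tail $\sigma$-algebra of $(\omega_n)$ is trivial. Since $\omega_\infty$ is not constant, $h$ and $l$ are positive.

\subsection{Upper bound for the dimension}
By stationarity, $\nu\ge\mu^{*n}(\omega_n)\,\omega_n\nu$. Lemma~\ref{push}(2), with $g=\omega_n$, $x=\xi_n$ and $t=-1$, gives
$$\nu\big(U(\omega_\infty,|\omega_n|-1-C_0(1+Z_n))\big)\ge\tfrac12\mu^{*n}(\omega_n).$$
Let $0<\epsilon<l$. By Corollary~\ref{negligible}(1), almost surely $\nu(U(\omega_\infty,(l-\epsilon)n))\ge\frac12\mu^{*n}(\omega_n)$ for large $n$. So the upper local dimension at $\omega_\infty$ is at most $\frac{-1}{\log\lambda}\frac h{l-\epsilon}$.

\subsection{Lower bound for the dimension}
Put $q=\sharp\mathcal S+2$, so that a ball of radius $R$ in the Cayley graph has at most $q^R$ vertices. Let
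$$\Omega_n=\{K_1(1+Z_n)\le\epsilon n,\ |\omega_n|\le(l+\epsilon)n\},\qquad a_n=(l+2\epsilon)n,\qquad P_n=\mu^{*n}(\omega_n).$$
Almost surely $\Omega_n$ holds for large $n$. Fix $x\in\bd$. On the event $\Omega_n\cap\{\gp x{\omega_\infty}>a_n\}$, Lemma~\ref{nearray} and \eqref{Zdominates} give $d(\omega_n,\gamma_x)\le\epsilon n$. So $\omega_n$ takes at most $(a_n+1)q^{\epsilon n}$ values on this event. Each value contributes at most $1$ to the expectation of $P_n^{-1}$. Lemma~\ref{counting} therefore applies with $\theta=2\epsilon\log q$, and the lower local dimension at $\omega_\infty$ is almost surely at least
$$\frac{-1}{\log\lambda}\,\frac{h-4\epsilon\log q}{l+2\epsilon}.$$
Letting $\epsilon\to0$ in the two bounds proves Theorem~\ref{finitecase}.\qed

\section{Harmonic measures for infinite first moment}\label{secinfinite}
Throughout this section, $L(\mu)=\infty$. For an integer $r\ge1$, define random integers $n=n(r)\ge0$ and $t=t(r)$ by
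$$r=S_n+t,\qquad1\le t\le|g_{n+1}|.$$
Set
$$P_r=\mu(g_1)\cdots\mu(g_n)\,\mu\big(U(g_{n+1},t)\big),\qquad J_r=\log_\lambda P_r.$$
We first show that $P_r$ approximates the harmonic measure of the ball of radius $\lambda^r$ around $\omega_\infty$.

\begin{theorem}\label{reduction}
Almost surely, the lower and upper local dimensions of $\nu$ at $\omega_\infty$ are equal to $\liminf J_r/r$ and $\limsup J_r/r$ respectively.
\end{theorem}

Since $n(r)\to\infty$ and $S_n<r$, Corollary~\ref{negligible}(2) gives, almost surely,
\begin{equation}\label{smallo}
\sum_{i=1}^{n+1}(1+Z_i)=o(r)\qquad\text{and}\qquad|\omega_n|=S_n-o(r).
\end{equation}
Also, since $\xi_n=g_{n+1}\xi_{n+1}$, \eqref{contract} and \eqref{Zdominates} give
\begin{equation}\label{lastjump}
\gp{\xi_n}{g_{n+1}}\ge|g_{n+1}|-K(1+Z_{n+1}).
\end{equation}

\subsection{Upper bound for the dimensions}
\begin{prop}\label{upper}
For every $\epsilon\in(0,1)$, almost surely $\nu(U(\omega_\infty,(1-\epsilon)r))\ge P_r/4$ for all large $r$.
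\end{prop}

\begin{proof}
Let $g\in U(g_{n+1},t)\cap G$. By \eqref{long}, $|g|\ge t$, so $g\nu(U(g,t-C_0))\ge1/2$ by Lemma~\ref{push}(1). By \eqref{lastjump} and two applications of \eqref{ultra},
$$U(g,t-C_0)\subset U(\xi_n,t'),\qquad\text{where }t'=t-C_0-K(3+Z_{n+1}).$$
Summing over these $g$ in the stationarity relation gives $\nu(U(\xi_n,t'))\ge\frac12\mu(U(g_{n+1},t))$.

Stationarity also gives $\nu\ge\mu(g_1)\cdots\mu(g_n)\,\omega_n\nu$. Hence Lemma~\ref{push}(2), with $g=\omega_n$ and $x=\xi_n$, yields
$$\nu\big(U(\omega_\infty,\,t'+|\omega_n|-C_0(1+Z_n))\big)\ge P_r/4.$$
By \eqref{smallo}, $t'+|\omega_n|-C_0(1+Z_n)=r-o(r)$.
\end{proof}

\subsection{Lower bound for the dimensions}
We begin by counting trajectories which make few steps and stay close to a ray. For $x\in\bd$ and $\epsilon\in(0,1)$, let $\mathcal T(x,r,\epsilon)$ be the set of sequences $(w_1,\dots,w_k)$ in $G$, with $0\le k\le\epsilon r$, which can be written as $w_i=\gamma_x(u_i)f_i$ with integers $u_i\ge0$ and elements $f_i\in G$ such that
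$$\sum_{i=1}^k|f_i|\le\epsilon r,\qquad\sum_{i=1}^k|u_i-u_{i-1}|\le5r\qquad(u_0=0).$$
Put $\theta(\epsilon)=\epsilon\,(6+\log(3/\epsilon)+2\log q)$. Note that $\theta(\epsilon)\to0$ as $\epsilon\to0$.

\begin{lem}\label{trajectories}
We have $\sharp\mathcal T(x,r,\epsilon)\le e^{(\theta(\epsilon)-\epsilon)r}$.
\end{lem}

\begin{proof}
Write each $f_i$ as a geodesic word followed by a separating symbol. This encodes $k$ and $(f_1,\dots,f_k)$ by a word of length at most $2\epsilon r$ on $q-1$ letters, and there are at most $q^{2\epsilon r}$ such words. Given $k$, the number of vectors in $\mathbb Z^k$ of $\ell^1$-norm at most $5r$ is bounded by
$$e^{5\epsilon r}\Big(\sum_{j\in\mathbb Z}e^{-\epsilon|j|}\Big)^k\le e^{5\epsilon r}(3/\epsilon)^{\epsilon r}.\qedhere$$
\end{proof}

\begin{prop}\label{lower}
For every $\epsilon\in(0,1)$, almost surely $\nu(U(\omega_\infty,(1+3\epsilon)r))\le e^{2\theta(\epsilon)r}P_r$ for all large $r$.
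\end{prop}

\begin{proof}
Let $\Omega_r=\{K_1\sum_{i=1}^{n+1}(1+Z_i)\le\epsilon r\}$. By \eqref{smallo}, almost surely $\Omega_r$ holds for large $r$. Fix $x\in\bd$, write $\mathcal T=\mathcal T(x,r,\epsilon)$, and let
$$E=\Omega_r\cap\{\gp x{\omega_\infty}>(1+3\epsilon)r\}.$$
By Lemmas~\ref{counting} and~\ref{trajectories}, it suffices to prove that $\EE[P_r^{-1};E]\le2\,\sharp\mathcal T$.

A given value of the stopped sequence $(g_1,\dots,g_{n+1})$ has probability $\mu(g_1)\cdots\mu(g_{n+1})$ and determines $P_r$. Therefore
\begin{equation}\label{thesum}
\EE[P_r^{-1};E]\le\sum\frac{\mu(g_{n+1})}{\mu(U(g_{n+1},t))},
\end{equation}
where the sum runs over the values that the stopped sequence takes on $E$. Each term is at most $1$.

We claim that on $E$,
\begin{equation}\label{inT}
k\le n+1\ \text{ and }\ S_k\le(1+2\epsilon)r\quad\Longrightarrow\quad(\omega_1,\dots,\omega_k)\in\mathcal T.
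\end{equation}
Indeed, for $1\le i\le k$ we have $\gp x{\omega_\infty}>|\omega_i|+K_1(1+Z_i)$. By Lemma~\ref{nearray} and \eqref{Zdominates}, we can write $\omega_i=\gamma_x(u_i)f_i$ with $|f_i|\le K_1(1+Z_i)$. The definition of $\Omega_r$ gives $k\le\epsilon r$ and $\sum|f_i|\le\epsilon r$. Since $\gamma_x$ is a geodesic, $\sum|u_i-u_{i-1}|\le S_k+2\epsilon r\le5r$. This proves \eqref{inT}.

Taking $k=n+1$ in \eqref{inT}, we see that the sequences with $S_{n+1}\le(1+2\epsilon)r$ contribute at most $\sharp\mathcal T$ to \eqref{thesum}.

The remaining sequences satisfy $|g_{n+1}|>t+2\epsilon r$. Taking $k=n$ in \eqref{inT}, there are at most $\sharp\mathcal T$ possibilities for $(g_1,\dots,g_n)$. Fix one of them. This fixes $\omega_n$ and $t$. On $E$, \eqref{lastjump} and (C2) give
$$\gp{g_{n+1}}{\xi_n}>t+\epsilon r,\qquad\gp{\xi_n}{\omega_n^{-1}x}>(1+3\epsilon)r-S_n>t+\epsilon r.$$
Moreover $\epsilon r\ge K_1\ge2K$ on $\Omega_r$. So by \eqref{ultra}, $g_{n+1}$ lies in the fixed set $V=U(\omega_n^{-1}x,t+K)\cap\supp\mu$. By \eqref{ultra} again, $V\subset U(g,t)$ for every $g\in V$. Hence
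$$\sum_{g\in V}\frac{\mu(g)}{\mu(U(g,t))}\le1.$$
The remaining sequences thus also contribute at most $\sharp\mathcal T$.
\end{proof}

Theorem~\ref{reduction} follows from Propositions~\ref{upper} and~\ref{lower} by letting $\epsilon\to0$.

\subsection{An integral test}
We use the following theorem of Erickson \cite[Theorem 2 and Corollary 1]{Eri}. Let $T_1,T_2,\dots$ be independent copies of a real random variable $T$ with $\EE T^-=\infty$, and let $m_-(t)=\EE\min\{T^-,t\}$. If $\EE[T/m_-(T);T>0]<\infty$, then $(T_1+\dots+T_n)/n\to-\infty$ almost surely.

The next lemma is a version of the dichotomy of \cite{Kes} and \cite{Eri} for two dependent sequences.

\begin{lem}\label{test}
Let $Y:\supp\mu\to[0,\infty)$ and $Y_i=Y(g_i)$.
\begin{enumerate}
\item If $\EE\varphi(Y_1)<\infty$, then $\sum_{i=1}^{n+1}Y_i=o(S_n)$ almost surely.
\item If $\EE\varphi(Y_1)=\infty$, then $\limsup_nY_{n+1}/S_n=\infty$ almost surely.
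\end{enumerate}
\end{lem}

\begin{proof}
Fix $M\ge1$.

(1) Let $T_i=MY_{i+1}-|g_i|$. The two terms of $T_i$ are independent. Choose $b$ with $\PP(MY_1\le b)\ge1/2$. Then $m_-(t)\ge\frac12(m(t)-b)\ge\frac14m(t)$ for large $t$. Since $t/m_-(t)$ is non-decreasing and $T_i\le MY_{i+1}$, the hypotheses of Erickson's theorem hold. We apply it to each of the two independent identically distributed sequences $(T_{2i})$ and $(T_{2i-1})$, and get $\sum_{i=1}^nT_i\to-\infty$. Thus $M\sum_{i=2}^{n+1}Y_i\le S_n$ for large $n$. As $M$ is arbitrary, (1) follows.

(2) For $y>0$, let $N_y$ be the first $n$ with $S_n\ge y$. Wald's identity for the variables $\min\{|g_i|,y\}$ gives $m(y)\,\EE N_y\ge y$. In other words, $\sum_{n\ge0}\PP(S_n<y)\ge\varphi(y)$. The events $A_n=\{Y_{n+1}>MS_n\}$ therefore satisfy
$$\sum_{n\ge0}\PP(A_n)\ge\EE\varphi(Y_1/M)=\infty.$$
For $k>n$, the event $A_k$ is contained in $\{Y_{k+1}>M(S_k-S_{n+1})\}$, which is independent of $A_n$. So $\PP(A_n\cap A_k)\le\PP(A_n)\PP(A_{k-n-1})$. It follows that $N=\sum_{n\le k}\mathbf 1_{A_n}$ satisfies $\EE N^2\le\EE N+2(\EE N)^2$ for every $k$. By the Paley--Zygmund inequality, infinitely many $A_n$ occur with positive probability. Since $S_n\to\infty$, Kolmogorov's zero-one law shows that $\limsup Y_{n+1}/S_n$ is almost surely constant. This constant is at least $M$, for every $M$.
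\end{proof}

\subsection{Completion of the proofs of Theorems \ref{thmA} and \ref{thmB}}
For $g\in\supp\mu$ and integers $0\le t\le|g|$, let $I(g,t)=\log_\lambda\mu(U(g,t))$. This is non-negative and non-decreasing in $t$, and its last value is $I(g):=I(g,|g|)=\log_\lambda\mu(g)$. In this notation,
$$J_r=\sum_{i=1}^nI(g_i)+I(g_{n+1},t).$$
Also, $\tau^-_s(g)$ is the last $t\ge1$ with $I(g,t)\le st$, and $\tau^+_s(g)$ is the last $t\ge1$ with $I(g,t)\ge st$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Choose $c>0$ with $\sum_g\lambda^{c|g|}<\infty$, and let $Q(g)=\max\{0,I(g)-c|g|\}$. Then $\EE\lambda^{-Q(g_1)}\le1+\sum_g\lambda^{c|g|}$, so $Q(g_1)$ is integrable. Since $n=o(S_n)$, almost surely
\begin{equation}\label{Qsum}
\sum_{i=1}^{n+1}(1+Q(g_i))=o(S_n)\qquad\text{and}\qquad\sum_{i=1}^nI(g_i)=O(S_n).
\end{equation}

Fix $s>0$. For all $0\le t\le|g|$ we have
\begin{equation}\label{Ibounds}
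st-s\tau_s^-(g)\ \le\ I(g,t)\ \le\ st+(s+c)\tau_s^+(g)+s+Q(g).
\end{equation}
The first inequality holds because $I(g,t)\ge0$ always, and $I(g,t)>st$ when $t>\tau_s^-(g)$. For the second, if $\tau_s^+(g)=|g|$, use $I(g,t)\le I(g)\le c|g|+Q(g)$. Otherwise, put $t'=\max\{t,\tau_s^+(g)+1\}\le|g|$ and use $I(g,t)\le I(g,t')<st'$.

Summing \eqref{Ibounds} and using \eqref{Qsum} and Lemma~\ref{test}(1), we find that almost surely
$$\Phi^-(s)<\infty\ \Longrightarrow\ \liminf J_r/r\ge s,\qquad\quad\Phi^+(s)<\infty\ \Longrightarrow\ \limsup J_r/r\le s.$$

Suppose that $\Phi^-(s)=\infty$. By Lemma~\ref{test}(2), there is almost surely a sequence of times $n\to\infty$ along which $t=\tau_s^-(g_{n+1})$ satisfies $t/S_n\to\infty$. For $r=S_n+t$, \eqref{Qsum} gives $J_r\le O(S_n)+st$. Hence $\liminf J_r/r\le s$. Similarly, if $\Phi^+(s)=\infty$, we take $t=\tau_s^+(g_{n+1})$ and get $J_r\ge st$, so that $\limsup J_r/r\ge s$.

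Applied to countably many values of $s$, these four implications show that almost surely
$$\liminf J_r/r=\sup\{s>0:\Phi^-(s)<\infty\},\qquad\limsup J_r/r=\inf\{s>0:\Phi^+(s)<\infty\}.$$
Theorem~\ref{reduction} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} and Corollary~\ref{corFloyd}]
By Theorem~\ref{finitecase}, we may assume that $L(\mu)=\infty$. We have $s\tau_s^+(g)\le I(g)$, and $\varphi(t)\le\varphi(1)t$ for integers $t\ge0$. So for every $s>0$,
$$\Phi^+(s)\le\frac{\varphi(1)H(\mu)}{s\log(1/\lambda)}<\infty.$$
By Theorem~\ref{thmB}, both local dimensions vanish almost everywhere, as required. The corollary follows by Proposition~\ref{examples}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cortail}]
We use primes for the quantities attached to $\mu'$. The functions $\varphi$ and $\varphi'$ are comparable. By \eqref{long}, when $t\le|g|$ and $t$ is large, $U(g,t)$ misses the exceptional finite set, so $I'(g,t)=I(g,t)+O(1)$. Hence, for $s<u$ and outside the finite set,
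$$(\tau_s^-)'\le\tau_u^-+O(1)\qquad\text{and}\qquad(\tau_u^+)'\le\tau_s^++O(1).$$
The same holds with $\mu$ and $\mu'$ exchanged. So the two measures have the same critical exponents in Theorem~\ref{thmB}.
\end{proof}

\section{Prescribing the dimensions: proof of Theorem \ref{thmC}}\label{secexamples}
In this section $\bd$ has at least three points, and $\Delta=-v/\log\lambda$. We construct finitely supported measures which look $s$-dimensional at all scales, and then superpose them. The constants in $O(\cdot)$ do not depend on the large integer $N$.

\subsection{Preparatory lemmas}
\begin{lem}\label{alphabet}
There are $c,D>0$ such that for every large $N$ there is $A_0\subset G$ with $\sharp A_0\ge ce^{vN}$ and
$$\big||a|-N\big|\le D,\qquad\gp{a^{-1}}{a'}\le D\qquad\text{for all }a,a'\in A_0.$$
\end{lem}

\begin{proof}
The group $G$ fixes no point of $X$. So for every $(x,x')\in X^2$, there are $f\in G$ and open sets $O\ni x$ and $O'\ni x'$ with $\rho(fO,O')>0$. Cover $X^2$ by finitely many such products $O\times O'$. By submultiplicativity, the sphere of radius $N$ has at least $e^{vN}$ elements. So for one of these products, at least $ce^{vN}$ elements $g$ of length $N$ satisfy $(g,g^{-1})\in O\times O'$. Let $A_0$ consist of the corresponding elements $fg$. Then $A_0\subset fO$. By (C1), $\rho((fg)^{-1},g^{-1})\le|f|\lambda^{N-|f|}$. Hence $\rho(A_0^{-1},A_0)$ is bounded below, uniformly in large $N$.
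\end{proof}

The set $A_0^{-1}$ has the same properties as $A_0$.

\begin{lem}\label{pingpong}
There is $M$ such that the following hold for large $N$.
\begin{enumerate}
\item If $x$ is a non-empty product and $y$ is a possibly empty product of elements of $A_0$, then $\gp{x^{-1}}y\le D+2K$.
\item If $y,y'$ are such products whose first letters $a,a'$ satisfy $d(a,a')>M$, then $\gp y{y'}\le N+M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We show by induction on the number of letters of $y$ that $\gp{a^{-1}}y\le D+K$ for all $a\in A_0$. For the empty product this follows from (C1). Suppose that it holds for $y$, and let $a'\in A_0$. For large $N$, \eqref{contract} gives
$$\gp{a'y}{a'}\ge N-D-K(1+D+K)>D+2K.$$
Since $\gp{a^{-1}}{a'}\le D$, \eqref{transfer} gives $\gp{a^{-1}}{a'y}\le D+K$, completing the induction. The displayed inequality, applied to $A_0^{-1}$, shows that $\gp{x^{-1}}{a^{-1}}>D+2K$ when $a$ is the last letter of $x$. Another application of \eqref{transfer} gives (1).

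(2) Let $M_0=K_1(1+D+2K)$ and $M=4M_0+2D$. Suppose that $\gp y{y'}>N+M$. By (1) and Lemma~\ref{nearray}, both $a$ and $a'$ lie within $M_0$ of the geodesic $\gamma_{y'}$. Their lengths differ by at most $2D$, so $d(a,a')\le M$.
\end{proof}

\subsection{Construction of finite measures of given dimension}
\begin{prop}\label{blocks}
Let $s\in[0,\Delta]$. For every large $N$, there is a symmetric finitely supported probability measure $\sigma$ such that for all $g\in\supp\sigma$ and $0\le t\le|g|$,
\begin{equation}\label{regular}
|g|=N^2+O(N)\qquad\text{and}\qquad\log_\lambda\sigma(U(g,t))=st+O(N).
\end{equation}
\end{prop}

\begin{proof}
Take a maximal subset of $A_0$ in which distinct elements satisfy both $d(a,a')>M$ and $d(a^{-1},a'^{-1})>M$. Each element excludes boundedly many others, so this subset has at least $c'e^{vN}\ge c'\lambda^{-sN}$ elements, with $c'>0$ independent of $N$. Choose in it a subset $A$ of size $\lceil c'\lambda^{-sN}\rceil$.

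By Lemmas~\ref{pingpong}(1) and~\ref{visibility}(2), a product of $j$ letters of $A$ has length $jN+O(j)$. Let $g=xy$ and $g'=xy'$ be given by distinct words of $N$ letters, whose longest common prefix $x$ has $j$ letters. Lemma~\ref{pingpong}(1), \eqref{contract} and \eqref{ultra} give $\gp g{g'}\ge|x|-O(1)$. Lemma~\ref{pingpong}(2) and (C2) give $\gp g{g'}\le|x|+N+M$. Thus
$$\gp g{g'}=jN+O(N).$$
In particular, distinct words give distinct elements. Let $\sigma_+$ be the uniform measure on them.

For $g\in\supp\sigma_+$ and $-K\le t\le|g|$, there are integers $j_1,j_2\in[0,N]$, both equal to $t/N+O(1)$, with the following property. The set $U(g,t)$ contains all the words sharing their first $j_1$ letters with $g$, and it contains only words sharing their first $j_2$ letters with $g$. The words sharing their first $j$ letters with $g$ have mass $(\sharp A)^{-j}=\lambda^{j(sN+O(1))}$. So $\sigma_+$ satisfies \eqref{regular} in this range of $t$. The same argument for $A^{-1}$ shows that the reflected measure $\sigma_-$ does too.

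Set $\sigma=\frac12(\sigma_++\sigma_-)$. Let $g\in\supp\sigma_+$ and $0\le t\le|g|$. If $U(g,t)$ contains some $g'\in\supp\sigma_-$, then $t\le|g'|$ by \eqref{long}, and $U(g,t)\subset U(g',t-K)$ by \eqref{ultra}. So in all cases $\sigma_-(U(g,t))\le\lambda^{st-O(N)}$, and \eqref{regular} holds for $\sigma$ at $g$. The case $g\in\supp\sigma_-$ is symmetric.
\end{proof}

\subsection{Completion of the proof}
Let $s_k=\alpha$ for odd $k$ and $s_k=\beta$ for even $k$. Given large integers $N_k$, $k\ge1$, let $\sigma_k$ be the measure of Proposition~\ref{blocks} with parameters $s_k$ and $N_k$. By \eqref{regular}, there is $C\ge2$, independent of the choice of $(N_k)$, such that on $\supp\sigma_k$,
$$N_k^2/2\le|g|\le2N_k^2\qquad\text{and}\qquad-\log\big(N_k^{-2}\sigma_k(g)\big)\le CN_k^2.$$
Choose $(N_k)$ growing so fast that
$$N_{k+1}\ge2N_k^2,\qquad\sum_k\frac1{N_k}<1,\qquad\sum_{j>k}N_j^{-2}\le N_k^{-2}\lambda^{2\Delta N_k^2},\qquad\sum_k\frac{\psi(CN_k^2)}{N_k^2}<\infty.$$
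Let $\sigma_0$ be the uniform measure on $\mathcal S$, and define
$$\mu=\Big(1-\sum_{k\ge1}N_k^{-2}\Big)\sigma_0+\sum_{k\ge1}N_k^{-2}\sigma_k.$$
This measure is symmetric and admissible. It satisfies the summability condition of Theorem~\ref{thmC}, and $L(\mu)=\infty$.

Let $g\in\supp\sigma_k$ with $k\ge1$, and let $N_k\le t\le|g|$. By \eqref{isolated}, $U(g,t)$ misses $\supp\sigma_j$ for $j<k$. Hence
$$N_k^{-2}\sigma_k(U(g,t))\le\mu(U(g,t))\le\sigma_k(U(g,t))+\lambda^{s_kt},$$
and so $I(g,t)=s_kt+O(N_k)$. By monotonicity, this also holds for $0\le t\le N_k$. Therefore, for fixed $s>0$ and large $k$, on $\supp\sigma_k$ we have
\begin{align*}
s<s_k&\quad\Longrightarrow\quad\tau_s^-(g)=O(N_k)\ \text{ and }\ \tau_s^+(g)=|g|,\\
s>s_k&\quad\Longrightarrow\quad\tau_s^+(g)=O(N_k)\ \text{ and }\ \tau_s^-(g)=|g|.
\end{align*}

Let $\tau$ be one of $\tau_s^\pm$. If $\tau=O(N_k)$ on $\supp\sigma_k$, this set contributes $O(1/N_k)$ to $\sum_g\mu(g)\varphi(\tau(g))$, and these contributions are summable. On the other hand,
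$$m(N_k^2/2)\le1+2k+\frac{N_k^2}2\sum_{j>k}N_j^{-2}\le2k+2.$$
So if $\tau(g)=|g|$ on $\supp\sigma_k$, this set contributes at least $N_k^{-2}\varphi(N_k^2/2)\ge1/(4k+4)$. These contributions have infinite sum over the odd integers, and also over the even integers.

It follows that $\Phi^-(s)$ is finite for $s<\alpha$ and infinite for $s>\alpha$, while $\Phi^+(s)$ is finite for $s>\beta$ and infinite for $s<\beta$. By Theorem~\ref{thmB}, $\Hd_\rho(\nu)=\alpha$ and $\uHd_\rho(\nu)=\beta$. This proves Theorem~\ref{thmC}.\qed

\end{document}
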